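\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Identifiability of random pedigrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pedigrees, reconstruction, identifiability, recombination}
\subjclass[2020]{Primary: 05C60; Secondary: 05C80, 92D10}

\begin{abstract}
We study whether the pedigree of a population is determined by the
distribution of the sequences of its living members, when sequences
evolve by recombination and mutation. The main result answers this for
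almost all pedigrees of constant population size $N$ and depth
$d\le N^{1-\delta}$. With high probability, the distribution determines
every ancestor and every parent-child link in the most recent
$d-\log_2\log N-O(1)$ generations, and this is best possible up to an
additive constant. We also show that, with probability $1-\varepsilon$,
a sample whose size does not depend on $N$ determines the pedigree of the
entire population from generation $O(\log^2N)$ up to the same depth.
\end{abstract}
\maketitle

\section{Introduction}

A {\em pedigree} $\cP$ of {\em depth} $d$ is a finite directed graph whose
vertex set is a disjoint union of {\em generations} $X_0,\dots,X_d$, and in
which each vertex of $X_i$, $i<d$, has arcs to two distinct vertices of
$X_{i+1}$, its {\em parents}. There are no other arcs. We picture arcs as
pointing upwards. The vertices of $X_d$ are the {\em founders}. If there is
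a directed path from $u$ to $v$, possibly of length zero, then $v$ is an
{\em ancestor} of $u$ and $u$ is a {\em descendant} of $v$. Distances,
balls, cycles and connectedness refer to the underlying undirected graph.

A pedigree comes with a labelled {\em sample} $X\subseteq X_0$. We write
$\cP[m]$ for the subgraph induced by the vertices of generations
$0,\dots,m$ that are ancestors of some member of $X$. Isomorphisms between
such subgraphs must fix $X$ pointwise. In the {\em random pedigree}
$\cP(N,d)$, every generation has $N$ vertices, and each non-founder chooses
its pair of parents uniformly and independently. This is the biparental
Wright--Fisher model \cite{chang}, with the two parents required to be
distinct.

Sequences evolve according to Model RM of Thatte \cite{thatte-rm}. Fix an
alphabet of size $q\ge2$, a crossover probability $0<p<1/2$ and a mutation
probability $0<\mu<1/q$. Each vertex carries one sequence. The founders
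receive independent uniformly random sequences. Every other vertex starts
copying from a uniformly chosen parent, and changes to the other parent with
probability $p$ after each site. A copied letter is replaced by each of the
other $q-1$ letters with probability $\mu$. All these choices are
independent.

\begin{defn}
Two pedigrees with the same sample $X$ are {\em indistinguishable} if, for
the given $q,p,\mu$ and for every sequence length, they induce the same
joint distribution on the sequences of $X$.
\end{defn}

The motivation is the question of how much of the history of a population
is recorded in its genomes. Steel and Hein \cite{sh} took up its
combinatorial side, and Thatte \cite{thatte} showed that a pedigree need
not be determined by its proper sub-pedigrees. Thatte and Steel \cite{ts}
then asked whether parts of a pedigree must remain unresolved however much
sequence data is available. For Model RM, the question takes the following
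form \cite{thatte-rm}.

\begin{problem}\label{prob}
Are indistinguishable pedigrees isomorphic? If not, in how many generations
must they agree?
\end{problem}

Thatte \cite{thatte-rm} showed that, for small enough $p$, the distribution
determines the numbers of certain sequences of spanning forests, and used
them to separate particular pairs of pedigrees. Kim, Mossel, Ramnarayan and
Turner \cite{kmrt} gave an efficient algorithm that recovers a large
fraction of a random pedigree from short sequences. They assume a rapidly
growing population, a depth that is a small multiple of the logarithm of
its size, independent sites, a very large alphabet and no mutation. They
ask what can be proved when the size is nearly constant, the alphabet is
finite, the sites are linked or mutations occur. For a different model,
diploid and without mutation, Kirkpatrick \cite{kirk} gives
indistinguishable pairs, and states an identifiability theorem for discrete
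generation pedigrees all of whose edges are `necessary'.

A population of constant size presents two difficulties. A positive
fraction of the ancestors have only one child, so no two lines of descent
ever merge at them. Also, beyond about $\log N$ generations, two sampled
individuals are related in so many ways that the time at which their lines
merge does not tell us which ancestors were involved.

In Section~\ref{sec-large} we solve Problem~\ref{prob} for almost all
pedigrees $\cP(N,d)$ with $d\le N^{1-\delta}$, when a positive fraction of
$X_0$ is sampled. The number of generations that are determined exactly is
\[
d-\log_2\log N+O(1).
\]
This holds for all $q,p,\mu$ as above, and the competing pedigree may have
any depth, any population sizes and any amount of inbreeding. In
Section~\ref{sec-small} we show that a sample of bounded size already
determines the pedigree of the whole population, apart from the most recent
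$O(\log^2N)$ generations and the oldest $\log_2\log N+O(1)$. These are
results about identifiability, and they give no useful bound on the
sequence length.

\section{Reconstruction from a large sample}\label{sec-large}

In statements about $\cP(N,d)$ in this section, $\alpha,\delta\in(0,1)$ are
fixed, $d\le N^{1-\delta}$, and $X$ is a given subset of $X_0$ with
$|X|\ge\alpha N$. We may assume that $\alpha\le0.1$. {\em With high
probability} means with probability tending to 1 as $N\to\infty$, uniformly
in $d$ and $X$. Logarithms without a base are natural.

We use the bounded differences inequality \cite{mcd}: if a function of $N$
independent variables changes by at most $c$ when one variable is changed,
then it is below its mean by $\lambda$ or more with probability at most
$\exp(-2\lambda^2/(c^2N))$. Put
\[
\beta_1(a)=1-e^{-2a},\qquad \beta_2(a)=1-(1+2a)e^{-2a}.
\]

\begin{lem}\label{lem-density}
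Fix $a,\eta>0$. Condition on the arcs of $\cP(N,d)$ that leave generations
below $i<d$, and let $S\subseteq X_i$ have at least $aN$ elements. With
probability $1-e^{-\Omega(N)}$, for $r=1,2$, at least
$(\beta_r(a)-\eta)N$ vertices have $r$ or more children in $S$.
\end{lem}

\begin{proof}
The number of children in $S$ of a vertex of $X_{i+1}$ is binomial with
parameters $|S|$ and $2/N$. So the mean of the count is at least
$(\beta_r(a)-o(1))N$. Changing the parents of one vertex changes the count
by at most 2.
\end{proof}

Note that $\beta_1(a)>a$ for $0<a\le0.7$. Hence a set of $\alpha N$
vertices in one generation has at least $\alpha N$ ancestors in every
higher generation, with probability $1-e^{-\Omega(N)}$.

\subsection{A negative result}

\begin{thm}\label{thm-negative}
Let $\cP=\cP(N,d)$ with $d\ge\log_2\log N$. With high probability there is
a pedigree $\cQ$, indistinguishable from $\cP$, such that
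$\cQ[m]\ncong\cP[m]$ whenever $d-\log_2\log N+8\le m\le d$.
\end{thm}

\begin{proof}
Let $j=\lfloor\log_2(\frac1{20}\log N)\rfloor$. Put $S_0=X_d$, and let
$S_{l+1}$ consist of the vertices both of whose parents lie in $S_l$ and
have no other child. Let $\sigma_l=\exp(-5(2^l-1))$, so that
$\sigma_{l+1}=e^{-5}\sigma_l^2$ and $\sigma_j\ge N^{-1/4}$.

Reveal the arcs from the top down. If $l<j$ and $|S_l|\ge\sigma_lN$, then
the conditional mean of $|S_{l+1}|$ is at least
$(1-o(1))e^{-4}\sigma_l^2N\ge2\sigma_{l+1}N$. Changing the parents of one
vertex changes $|S_{l+1}|$ by at most 5. Therefore
$|S_{l+1}|\ge\sigma_{l+1}N$ with probability $1-e^{-\Omega(\sqrt N)}$, and
with high probability $|S_j|\ge N^{3/4}$. Given its size, $S_j$ is a uniform
subset of $X_{d-j}$, independent of the arcs below. So with high probability
it contains an ancestor $v$ of the sample.

Let $a$ and $b$ be the parents of $v$. Obtain $\cQ$ by giving $b$ the same
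parents as $a$. In both pedigrees, the proper ancestors of $v$ affect the
sample only through $v$, and the sequence of $v$ is uniformly random. So the
pedigrees are indistinguishable. But the sample has two fewer ancestors in
generation $d-j+2$ of $\cQ$, and $j-2>\log_2\log N-8$.
\end{proof}

\subsection{A positive result}

The main theorem says that, up to a bounded number of generations, nothing
more is lost.

\begin{thm}\label{thm-main}
There is a constant $K=K(\alpha)$ such that with high probability
$\cP=\cP(N,d)$ has the following property. Every pedigree $\cQ$ that is
indistinguishable from $\cP$ satisfies $\cQ[m]\cong\cP[m]$ for all
$0\le m\le d-\log_2\log N-K$.
\end{thm}

\begin{cor}
If $d\ge\log_2\log N$, then with high probability the largest $m\le d$ for
which the distribution of the sampled sequences determines $\cP[m]$ is
$d-\log_2\log N+O(1)$.
\end{cor}

The idea of the proof is as follows. If two lines of descent can merge at a
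given time in only one way, then observing the merger fixes the choices of
parent along both lines. Because nearby sites are linked, choices fixed at
different sites can be combined, with one set overriding another. This lets
us steer lines of descent to prescribed ancestors, from which further
mergers are again unambiguous. We develop these operations in
Section~\ref{sub-faces}, derive a deterministic criterion in
Section~\ref{sub-criterion}, and verify it for $\cP(N,d)$ in
Section~\ref{sub-random}.

\subsection{Faces and forks}\label{sub-faces}

Here $\cP$ and $\cQ$ are arbitrary pedigrees with sample $X$. A prime marks
an object that belongs to $\cQ$.

A {\em pattern} is a choice of one parent for every non-founder. The
patterns form a hypercube $\Omega$. Under a pattern, the {\em lineage} of
$x\in X$ is the path from $x$ that follows the chosen arcs. For distinct
$x,y\in X$, let $\tau_{xy}$ be the first generation in which their lineages
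meet, or $\infty$ if they never do. Let $I^s_{xy}$ be the indicator function
of $\{\tau_{xy}=s\}$, for $s=1,2,\dots$.

We identify a function on $\Omega$ with the operator of multiplication by
it. For real $\rho$, let $T_\rho$ be the tensor product, over the
non-founders, of the matrices
\[
\frac12\begin{pmatrix}1+\rho&1-\rho\\1-\rho&1+\rho\end{pmatrix}.
\]
Then $T_\rho T_\sigma=T_{\rho\sigma}$, and $T_1$ is the identity. The
patterns used at successive sites form a stationary Markov chain with
transition matrix $T_{1-2p}$. This description of inheritance by a random
walk on a hypercube goes back to Donnelly \cite{donnelly}. For an operator
$B$, let $\langle B\rangle$ be the average over $\Omega$ of the function
obtained by applying $B$ to the constant function 1.

\begin{defn}
The pedigrees $\cP$ and $\cQ$ are {\em equivalent} if
$\langle B\rangle=\langle B'\rangle$ whenever $B$ is a finite product of
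operators $T_\rho$ and $I^s_{xy}$, and $B'$ is the same product formed in
$\cQ$.
\end{defn}

\begin{lem}\label{lem-equivalent}
Indistinguishable pedigrees are equivalent.
\end{lem}

\begin{proof}
Let $\theta=1-q\mu\in(0,1)$. Along an arc, a letter is kept with probability
$\theta$, and is otherwise replaced by a uniform letter. Consider the
variable that is 1 if $x$ and $y$ agree at a given site, and $-1/(q-1)$
otherwise. Given the pattern at that site, its mean is
$c_{xy}=\theta^{2\tau_{xy}}$, where $\theta^\infty=0$. Different sites are
independent given all the patterns. So the mean of a product of such
variables, at sites separated by gaps $n_1,\dots,n_{l-1}\ge1$, is
\[
\langle c_{x_1y_1}T_{\rho_1}c_{x_2y_2}\cdots
T_{\rho_{l-1}}c_{x_ly_l}\rangle,\qquad \rho_i=(1-2p)^{n_i}.
\]
This is a polynomial in the $\rho_i$. The polynomials for $\cP$ and $\cQ$
agree on a product of infinite sets, so they are identical. By setting some
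$\rho_i$ equal to 1 and taking linear combinations, we may replace each
$c_{xy}$ by any polynomial in $c_{xy}$. By interpolation, a single
polynomial turns $c_{xy}$ into $I^s_{xy}$ in both pedigrees. Finally,
adjacent factors $T_\rho$ can be merged, and such a factor at either end of
a product does not affect its average.
\end{proof}

For the rest of this subsection, let $\cP$ and $\cQ$ be equivalent. Let
$\cA$ be the linear span of the pairs $(B,B')$ in the definition. It is an
algebra with identity. It has finite dimension, so it is closed under
limits. Every $(B,B')\in\cA$ satisfies
$\langle B\rangle=\langle B'\rangle$.

A {\em face} $C$ is a choice of one parent for each vertex in a set
$\dom C$ of non-founders. Let $|C|=|\dom C|$, and let $\one_C$ be the
indicator of the set of patterns that extend $C$. Two faces {\em conflict}
at a vertex if they choose different parents for it. The face $-C$ has the
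same domain as $C$ and makes the opposite choices. The face $C\circ E$
agrees with $C$ on $\dom C$ and with $E$ on $\dom E\setminus\dom C$. This is
the usual associative product of faces, as in \cite{bhr}. When the domains
are disjoint we write it as $C\cup E$.

\begin{defn}
A face $C$ of $\cP$ is {\em readable} if $(\one_C,\one_{C'})\in\cA$ for some
face $C'$ of $\cQ$. We call $C'$ the {\em partner} of $C$.
\end{defn}

The partner is unique, since two partners $C',C''$ satisfy
$\langle(\one_{C'}-\one_{C''})^2\rangle=0$. The empty face is readable, and
its partner is empty.

\begin{lem}\label{lem-faces}
Let $C$ and $E$ be readable.
\begin{enumerate}
\item We have $|C|=|C'|$. The faces $C,E$ agree at as many vertices as
$C',E'$ do, and conflict at as many vertices as $C',E'$ do.
\item The faces $-C$ and $C\circ E$ are readable, with partners $-C'$ and
$C'\circ E'$.
\end{enumerate}
Moreover, there is an injection $\varphi$, from the union of the domains of
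all readable faces into the vertex set of $\cQ$, such that
$\varphi(\dom C)=\dom C'$ for every readable $C$.
\end{lem}

\begin{proof}
Suppose that $C$ and $E$ agree at $a$ vertices and conflict at $b$ vertices.
Then
\[
\langle\one_C\rangle=2^{-|C|},\qquad
\langle\one_CT_\rho\one_E\rangle=2^{-|C|-|E|}(1+\rho)^a(1-\rho)^b.
\]
This proves (1). For (2), we have $\one_{-C}=T_{-1}\one_CT_{-1}$ and
\[
\one_{C\circ E}=\lim_{\rho\to1}\Bigl(\frac{1-\rho}{2}\Bigr)^{-2b}
\one_CT_\rho\one_ET_\rho\one_C.
\]
The limit is checked one tensor factor at a time. At a vertex of both
domains, the factor is the projection onto the choice of $C$, multiplied by
$((1+\rho)/2)^2$ for an agreement and by $((1-\rho)/2)^2$ for a conflict. At
any other vertex, the factor tends to that of $\one_{C\circ E}$. By (1), the
same formula holds in $\cQ$ with the same $b$.

By (1) and (2), any union of domains of readable faces has the same size as
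the union of the domains of their partners. By inclusion and exclusion,
corresponding regions of the two Venn diagrams have equal sizes. Choose
$\varphi$ to be a bijection on each region.
\end{proof}

The description of a family of sets by the sizes of its Venn regions is
also the starting point of the construction in \cite{thatte}. We fix
$\varphi$ from now on.

A face {\em leads} $x\in X$ to $u$ if it chooses every arc of some directed
path from $x$ to $u$; the path may have length zero. A {\em fork} is a union
of two directed paths of positive length, its {\em legs}, that share their
last vertex and no other. That vertex is the {\em apex}. The first vertices
are the {\em feet}, and they may lie in different generations. We regard a
fork as a face whose domain consists of all its vertices except the apex. A
fork is {\em solitary} if no other fork has the same feet and has its apex
in the same generation.

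\begin{lem}\label{lem-fork}
Let $x,y\in X$ be distinct. Suppose that a readable face $C$ leads $x,y$ to
$u,v$, and that $C'$ leads $x,y$ to vertices $u',v'$ in the same respective
generations. Let $\Lambda$ be a solitary fork with feet $u,v$ and apex in
generation $s$, such that $\dom\Lambda\cap\dom C=\emptyset$. Then
$C\cup\Lambda$ is readable. Its partner is $C'\cup\Lambda'$, where
$\Lambda'$ is a fork with feet $u',v'$ and apex in generation $s$, and
$\dom\Lambda'=\varphi(\dom\Lambda)$.
\end{lem}

\begin{proof}
A pattern extending $C$ has $\tau_{xy}=s$ exactly when it extends a fork
with feet $u,v$ and apex in generation $s$. Hence
$\one_CI^s_{xy}=\one_{C\cup\Lambda}$, which has average
$2^{-|C|-|\Lambda|}$.

The corresponding function in $\cQ$ is the sum of $\one_{C'\circ\Lambda'}$
over the forks $\Lambda'$ that have feet $u',v'$, have their apex in
generation $s$, and do not conflict with $C'$. Each of them has
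$|\Lambda'|=|\Lambda|$. So each term has average at least
$2^{-|C|-|\Lambda|}$, with equality only if the domains of $C'$ and
$\Lambda'$ are disjoint. Therefore there is exactly one term, and equality
holds for it. The last assertion follows by applying $\varphi$ to
$\dom(C\cup\Lambda)\setminus\dom C$.
\end{proof}

\subsection{A criterion for identifiability}\label{sub-criterion}

Fix integers $w,k\ge2$. For the multiples $t\le d$ of $w$ we define sets
$G_t\subseteq X_t$, whose members we call {\em relays}. Put $G_0=X$. For
$t>0$, a vertex $e\in X_t$ belongs to $G_t$ if
\begin{enumerate}
\item[(R1)] in the subgraph induced by generations $0,\dots,t$, the ball of
radius $3w$ about $e$ induces a tree; and
\item[(R2)] $e$ has two children each of which has at least two descendants
in $G_{t-w}$.
\end{enumerate}
The {\em shadow} of $e\in G_t$ is the set of its descendants in generations
$\max(0,t-w),\dots,t$. Write $t(i)=w\lfloor i/w\rfloor$ and $R=3(k+w+3)$.

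\begin{thm}\label{thm-criterion}
Let $\cP$ be a pedigree of depth $d\ge k+3$, and put $m=d-k-3$. Suppose that
\begin{enumerate}
\item[(A)] every ball of radius $R$ induces a graph with at most one cycle;
\item[(B)] whenever $t$ is a multiple of $w$ and $z\in X_j$ with
$t<j\le\min(t+w+2,\,d-k)$, there is a fork whose feet are $z$ and a member
of $G_t$, and whose apex is in generation at most $j+k$.
\end{enumerate}
Then $\cQ[m]\cong\cP[m]$ for every pedigree $\cQ$ equivalent to $\cP$.
\end{thm}

Throughout this subsection we assume these hypotheses and fix $\cQ$. We also
fix a directed path $\pi=(\pi_0,\dots,\pi_d)$ from a vertex $x=\pi_0\in X$
to a founder. A relay is {\em clear} if its shadow is disjoint from $\pi$.
The first lemma brings a second lineage to a relay without disturbing $\pi$.

\begin{lem}\label{lem-relay}
For every clear relay $h\in G_t$ there are $y\in X\setminus\{x\}$ and a
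readable face $F_h$ such that $F_h$ leads $y$ to $h$, the partner $F'_h$
leads $y$ to a vertex of generation $t$, and $\dom F_h$ lies below
generation $t$ and is disjoint from $\pi$.
\end{lem}

\begin{proof}
For $t=0$, take $y=h$ and the empty face. Call two relays of the same
generation {\em apart} if their shadows are disjoint.

\smallskip
\noindent{\bf Choice of forks.}
Let $e\in G_t$ with $t>0$. Let $J$ be either the shadow of a member of
$G_{t-w}$, or the part of $\pi$ in generations $\max(0,t-2w),\dots,t-w$. We
claim that
\begin{equation}\label{eq-one}
\text{at most one descendant of $e$ in $G_{t-w}$ has a shadow meeting $J$.}
\end{equation}
Suppose that there were two. Their shadows are within distance $2w$ of $e$,
and any two vertices of $J$ are joined in $J$ by a path of length at most
$2w$. So the two descendants would be joined, inside the ball in (R1), by a
path in generations at most $t-w$. They are also joined in that ball by a
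path whose inner vertices are above generation $t-w$. This contradicts (R1).

Now let $e$ be clear. By (R2) and \eqref{eq-one}, two children of $e$ each
have a clear descendant in $G_{t-w}$. By (R1), this gives a solitary fork
$\Lambda_e$ with apex $e$ and clear feet. It lies in the shadow of $e$, so
it avoids $\pi$. By \eqref{eq-one}, its feet are apart, and every member of
$G_{t-w}$ is apart from at least one of them.

\smallskip
\noindent{\bf Induction on $t$.}
We assign to each clear $e\in G_t$ a vertex $e'$ in generation $t$ of $\cQ$,
and to any two clear $e,f\in G_t$ that are apart a readable face $C_{ef}$,
so that
\begin{enumerate}
\item the domains of $C_{ef}$ and $C'_{ef}$ lie below generation $t$, and
$\dom C_{ef}$ avoids $\pi$;
\item for some $y,z\in X$, the face $C_{ef}$ leads $y,z$ to $e,f$, and
$C'_{ef}$ leads $y,z$ to $e',f'$.
\end{enumerate}
For $t=0$, take $e'=e$ and the empty face.

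Let $t>0$, let $e\in G_t$ be clear, and let $g_1,g_2$ be the feet of
$\Lambda_e$. By Lemma~\ref{lem-fork}, the face
$F_e=C_{g_1g_2}\cup\Lambda_e$ is readable, with partner
$C'_{g_1g_2}\cup\Lambda'_e$, where $\Lambda'_e$ has feet $g'_1,g'_2$. Let
$e'$ be the apex of $\Lambda'_e$. The face $F_e$ has the properties stated
in the lemma. In particular, a sampled vertex that it leads to $e$ lies in
$\dom F_e$, and so differs from $x$.

If $e$ and $f$ are clear and apart, choose a foot $g$ of $\Lambda_e$ and a
foot $g^*$ of $\Lambda_f$ that are apart, and put
\[
C_{ef}=C_{gg^*}\circ F_e\circ F_f.
\]
The forks $\Lambda_e$ and $\Lambda_f$ are disjoint. Since $\varphi$ is
injective, so are the domains of $\Lambda'_e$ and $\Lambda'_f$. Hence
$C_{ef}$ extends each of $C_{gg^*}$, $\Lambda_e$ and $\Lambda_f$, and its
partner extends each of $C'_{gg^*}$, $\Lambda'_e$ and $\Lambda'_f$. This
gives (2), and (1) is immediate.
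\end{proof}

The second lemma supplies a solitary fork through any given arc.

\begin{lem}\label{lem-branch}
Let $v\in X_i$ with $i\le m$, let $b$ be a parent of $v$, and let $H$ be the
graph induced by the ball of radius $R$ about $v$. There is a solitary fork
$\Lambda(v,b)$ with the following properties.
\begin{enumerate}
\item Its feet are $v$ and a relay $h\in G_{t(i)}$, it contains the arc
$vb$, its apex is in generation at most $i+k+3$, and it has at most
$2k+w+5$ arcs.
\item If $S$ is a connected subgraph of $H$ that contains $v$ but not $b$,
then $S$ meets $\Lambda(v,b)$ only in $v$, and $S$ avoids the shadow of $h$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find an arc $uz$, with $u$ equal to $b$ or to a parent of $b$, that
is a bridge of $H$ and for which the component $H_z$ of $z$ in $H-uz$ is a
tree. Suppose that one of the two arcs leaving $b$ is a bridge. We take it,
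unless the cycle of $H$ lies beyond it, in which case we take the other.
Suppose instead that both arcs lie on the cycle. Let $u$ be a parent of $b$.
The cycle uses $bu$, so it misses some arc $uz$ leaving $u$, and we take
that arc. In all cases $v,b,u\notin H_z$.

A subgraph $S$ as in (2) does not contain $u$. This is clear if $u=b$.
Otherwise, a path in $S$ from $v$ to $u$ would complete a cycle through
$vb$, whereas the only cycle uses the two arcs leaving $b$. It follows that
$S$ avoids $H_z$.

Apply (B) to $z$ with $t=t(i)$, and attach the path from $v$ through $b$ to
$z$ to the resulting fork. The union has at most $2k+w+5$ arcs, so it lies
in $H$, and so does the shadow of its foot $h$. Read as a path starting at
$z$, the fork from (B) begins upwards and never returns to $z$. So it does
not use the bridge, and lies in $H_z$. The shadow of $h$ is connected and
does not contain $z$, so it also lies in $H_z$. Therefore the union is a
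fork satisfying (1) and (2).

Consider any fork with feet $v,h$ and apex in the same generation. It has
the same number of arcs, so it lies in $H$. As a path from $v$ to $h$ it
crosses from $u$ to $z$, and after that it is the unique path to $h$ in
$H_z$. The crossing is upwards, so the part before it is a directed path
from $v$ to $u$. By the second paragraph, this part contains $b$. Thus the
fork is solitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
For $i<d$, let $b_i$ be the parent of $\pi_i$ other than $\pi_{i+1}$. For
$i\le m$ put
\[
\Lambda_i=\Lambda(\pi_i,b_i),\qquad \Lambda_i^*=\Lambda(\pi_i,\pi_{i+1}),
\]
and let $h_i$ and $h_i^*$ be the relays at their feet. Write $\pi[a,c]$ for
the part of $\pi$ in generations $\max(0,a),\dots,c$.

\smallskip
\noindent{\bf Position of the forks.}
We need three facts.
\begin{enumerate}
\item[(a)] $\Lambda_i$ meets $\pi$ only in $\pi_i$ and contains no $b_j$
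with $j>i$, and $h_i$ is clear.
\item[(b)] $\Lambda_i$ and $\Lambda_i^*$ meet only in $\pi_i$, and $h_i^*$
is clear.
\item[(c)] For $j<i$, the fork $\Lambda_j$ is disjoint from $\Lambda_i$ and
from $\Lambda_i^*$.
\end{enumerate}
All three come from Lemma~\ref{lem-branch}(2). For (a), apply it to
$\Lambda_i$, taking for $S$ the path $\pi[i-2w,i+k+3]$ together with the
arcs $\pi_jb_j$ for $i<j\le i+k+2$. For (b), apply it to $\Lambda_i^*$ with
$S=\Lambda_i\cup\pi[i-2w,i]$, which avoids $\pi_{i+1}$ by (a). In (c), if
$j+k+3<t(i)$, then $\Lambda_j$ lies below the other two forks. Otherwise
$i-j\le k+w+2$, so $S=\Lambda_j\cup\pi[j,i]$ lies within distance
$3k+2w+7\le R$ of $\pi_i$. By (a), $S$ contains neither $b_i$ nor
$\pi_{i+1}$, and $\Lambda_j$ does not contain $\pi_i$. This proves (c).

\smallskip
\noindent{\bf Steering a lineage along $\pi$.}
We construct readable faces $E_0,\dots,E_{m+1}$ such that
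\begin{enumerate}
\item $E_i$ leads $x$ along $\pi$ to $\pi_i$;
\item $E'_i$ leads $x$ along a path
$\varphi(\pi_0),\dots,\varphi(\pi_{i-1}),\xi_i$ of $\cQ$ to some vertex
$\xi_i$ of generation $i$;
\item every vertex of $\dom E_i$ in generation $t(i)$ or higher lies in
some $\Lambda_j$ with $j<i$.
\end{enumerate}
Let $E_0$ be empty, so that $\xi_0=x$.

Given $E_i$ with $i\le m$, take $y$ and $F_{h_i}$ from
Lemma~\ref{lem-relay}, and put $C=F_{h_i}\circ E_i$. The domain of $F_{h_i}$
avoids $\pi$, so the domain of its partner avoids
$\varphi(\pi_0),\dots,\varphi(\pi_{i-1})$. Hence $C$ and $C'$ still satisfy
(1) and (2). They lead $y$ to $h_i$ and to a vertex of generation $t(i)$,
respectively. The fork $\Lambda_i$ lies in generations $t(i)$ and higher, so
it avoids $\dom C$ by (3) and (c). By Lemma~\ref{lem-fork},
$C\cup\Lambda_i$ is readable with partner $C'\cup\Lambda'_i$, and $\xi_i$ is
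a foot of $\Lambda'_i$. In particular, $\xi_i\in\varphi(\dom\Lambda_i)$.

The same argument with $h_i^*$ and $\Lambda_i^*$ gives
$\xi_i\in\varphi(\dom\Lambda_i^*)$. By (b) and the injectivity of $\varphi$,
we conclude that $\xi_i=\varphi(\pi_i)$. Now put
\[
E_{i+1}=C\circ\bigl(-(C\cup\Lambda_i)\bigr)=C\cup(-\Lambda_i).
\]
By Lemma~\ref{lem-faces}, this face is readable, with partner
$C'\cup(-\Lambda'_i)$. It chooses the parent $\pi_{i+1}$ for $\pi_i$, and
its partner chooses a parent for $\xi_i$. So (1) and (2) hold for $i+1$. So
does (3), since $\dom F_{h_i}$ lies below generation $t(i)$.

\smallskip
\noindent{\bf The isomorphism.}
We have shown that $\varphi(\pi_0),\dots,\varphi(\pi_m)$ is a directed path
of $\cQ$ starting at $x$. The path $\pi$ was arbitrary, and $\varphi$ does
not depend on it. So $\varphi$ is an injection from $\cP[m]$ to $\cQ[m]$
that fixes $X$ and sends arcs to arcs. For each $v$ in $\cP[m]$ below
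generation $m$, it must send the two parents of $v$ onto the two parents of
$\varphi(v)$. By induction on the generation, it reaches every vertex and
every arc of $\cQ[m]$.
\end{proof}

\subsection{Random pedigrees satisfy the criterion}\label{sub-random}

A given arc is present in $\cP(N,d)$ with probability $2/N$, and two given
arcs leaving the same vertex with probability $1/\binom N2\le(2/N)^2$. Hence
\begin{equation}\label{eq-arcs}
\Pr(\text{$r$ given arcs are all present})\le(2/N)^r.
\end{equation}
In a connected subgraph, the generation of one vertex determines the
generations of the others. So the expected number of connected subgraphs
with $s$ vertices, $r$ arcs and a marked vertex in a given generation is at
most
\begin{equation}\label{eq-count}
(2s^2)^rN^{s-r}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose $w=w(\alpha)$ so that the $(w-2)$-th iterate of $\beta_1$ at $\alpha$
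exceeds $0.7$, and let
\[
k=\lceil\log_2(12\alpha^{-1}\log N)\rceil.
\]
Choose $K$ so that $k+3\le\log_2\log N+K$. By Lemma~\ref{lem-equivalent} and
Theorem~\ref{thm-criterion}, it is enough to show that (A) and (B) hold with
high probability.

\smallskip
\noindent{\bf Condition (A).}
Suppose that a ball of radius $R$ contains two cycles. Take two edges
outside a breadth-first spanning tree of the ball, and join their ends to
the centre in the tree. This gives a connected subgraph with $s\le4R+1$
vertices and $s+1$ arcs. Since $R=O(\log\log N)$, the bound \eqref{eq-count}
shows that the expected number of these is at most
$(d+1)N^{-1+o(1)}=o(1)$.

\smallskip
\noindent{\bf The number of relays.}
The set $G_t$ depends only on the arcs leaving generations below $t$.
Suppose that $|G_t|\ge\alpha N$ and $t+w\le d$. We apply
Lemma~\ref{lem-density} $w$ times, noting that $\beta_2(0.7)>0.4$ and
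$\beta_2(0.4)>0.15$. With probability $1-e^{-\Omega(N)}$, the set $G_t$ has
at least $0.7N$ ancestors in $X_{t+w-2}$, at least $0.4N$ vertices have two
children among these, and at least $0.15N$ vertices of $X_{t+w}$ have two
children among the latter. Any of these last vertices that satisfies (R1)
also satisfies (R2).

A vertex that fails (R1) lies in a connected subgraph with $s\le6w+1$
vertices and $s$ arcs. By \eqref{eq-count}, the expected number of such
vertices in a generation is $O(1)$. So there are more than $0.05N$ of them
with probability $O(1/N)$. Since $d=o(N)$ and $\alpha\le0.1$, it follows
that with high probability $|G_t|\ge\alpha N$ for every $t$. By
Lemma~\ref{lem-density}, with high probability every $G_t$ also has at least
$\alpha N$ ancestors in each higher generation.

\smallskip
\noindent{\bf Condition (B).}
Fix $t$ and $z\in X_j$ as in (B). Let $Y$ and $Z$ be the sets of ancestors
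of $G_t$ and of $z$ in generation $j+k-1$, and let $W$ be the set of parents
of vertices of $Z$. Suppose that some $a\in Y\setminus Z$ has a parent
$c\in W$. Take a directed path from $G_t$ through $a$ to $c$, and one from
$z$ to $c$. They meet only at $c$, since $a$ is not an ancestor of $z$. So
they form the required fork.

Under (A), the number of ancestors of $z$ doubles in each of the $k$
generations above $z$, except that one ancestor may be lost on one occasion.
So $|W|\ge2^{k-1}$. Condition on the arcs that leave $Z$ or leave
generations below $j+k-1$; these determine $Y$, $Z$ and $W$. If
$|Y|\ge\alpha N$ and $|W|\ge2^{k-1}$, then the probability that no vertex of
$Y\setminus Z$ has a parent in $W$ is at most
\[
(1-|W|/N)^{\alpha N/2}\le\exp(-\alpha2^{k-2})\le N^{-3}.
\]
There are $O(N^2)$ pairs $(t,z)$, so (B) holds with high probability.
\end{proof}

\begin{rem}
Equivalence is preserved when all generations above a given one are deleted
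from both pedigrees. So for $\cP(N,d)$ of any depth $d\ge N^{1-\delta}$, the
most recent $(1-o(1))N^{1-\delta}$ generations are determined with high
probability.
\end{rem}

\begin{rem}
The pattern and the sampled letters at successive sites form an irreducible
finite Markov chain. Hence the frequencies of blocks of sites in a single
alignment converge to their probabilities. Thus, for known $N$ and $d$, the
graph $\cP[m]$ in Theorem~\ref{thm-main} can be estimated consistently from
one alignment as its length grows.
\end{rem}

\begin{rem}
Linkage is essential to the argument. Suppose that $p=1/2$, so that the
sites are independent. Let $x\in X$ have four distinct grandparents, and
parents $a,b$ with no other child. Exchanging a parent of $a$ with a parent
of $b$ then has no effect on the distribution.
\end{rem}

\section{Reconstruction from a bounded sample}\label{sec-small}

We now let the sample be small. Given a constant $K$, let $\cP^\circ$ be the
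subgraph of $\cP=\cP(N,d)$ induced by the vertices that are ancestors of
some member of $X_0$, sampled or not, and whose generation $i$ satisfies
\[
K\log^2N\le i\le d-\log_2\log N-K.
\]

\begin{thm}\label{thm-small}
For all $\varepsilon,\delta\in(0,1)$ there are $n_0$ and $K$ such that the
following holds with probability at least $1-\varepsilon$ whenever
$n_0\le|X|\le N$ and $d\le N^{1-\delta}$. Every vertex of $\cP^\circ$ is an
ancestor of the sample. Moreover, in every pedigree indistinguishable from
$\cP$, the ancestors of the sample contain an induced copy of $\cP^\circ$,
lying in the same generations.
\end{thm}

If two outcomes of $\cP(N,d)$ have this property and are indistinguishable,
then each of their graphs $\cP^\circ$ embeds in the other, so the two are
isomorphic. Thus, outside an event of probability at most $\varepsilon$, the
distribution of $n_0$ sequences determines $\cP^\circ$.

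For the proof, we repeatedly replace the sample by a larger sample of its
ancestors. Write $\cP_{\ge s}$ for the pedigree formed by generations $s$
and higher.

\begin{lem}\label{lem-move}
Let $\cP$ and $\cQ$ be equivalent, and let $Y\subseteq X_s$. Suppose that
each $e\in Y$ is the apex of a solitary fork $\Lambda_e$ with feet in $X$,
and that any two of these forks are disjoint or intersect exactly in an
initial segment of one leg of each. Then $Y$ can be identified with a subset
of generation $s$ of $\cQ$, consisting of ancestors of $X$, so that
$\cP_{\ge s}$ and $\cQ_{\ge s}$ are equivalent with sample $Y$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-fork} with $C$ empty, $\Lambda_e$ is readable, and its
partner is a fork with the same feet and an apex $e'$ in generation $s$. For
distinct $e,f\in Y$, put $C_{ef}=\Lambda_e\circ\Lambda_f$. We claim that for
some $y,z\in X$, the face $C_{ef}$ leads $y,z$ to $e,f$, and its partner
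leads $y,z$ to $e',f'$.

Let $y$ be either foot of $\Lambda_e$. If the forks are disjoint, then so
are the domains of their partners, and either foot $z$ of $\Lambda_f$ will
do. Otherwise the forks share a foot $x$; let $z$ be the other foot of
$\Lambda_f$. The two domains have at most $s$ common vertices, and there is
exactly one conflict. By Lemma~\ref{lem-faces}(1), the same is true in
$\cQ$. The two legs from $x$ in $\cQ$ cannot coincide, since that would give
$s$ agreements in addition to the conflict. So the unique conflict is where
these legs part, and the leg of $\Lambda'_f$ from $z$ is retained in
$C'_{ef}$. This proves the claim. Since
$\langle\one_{C_{ef}}I^r_{yz}\rangle=0$ for $r\le s$, and the same must hold
in $\cQ$, we have $e'\ne f'$. Identify each $e$ with $e'$.

Split the patterns into their parts below generation $s$ and from generation
$s$ upwards. In both pedigrees,
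\[
\one_{C_{ef}}I^{s+r}_{yz}=\one_{C_{ef}}\otimes I^r_{ef}\quad(r\ge1),
\qquad T_\rho=T_\rho\otimes T_\rho.
\]
So the average of an alternating product of these operators factorises as
\[
\langle\one_{C_1}T_{\rho_1}\cdots T_{\rho_{l-1}}\one_{C_l}\rangle\,
\langle I_1T_{\rho_1}\cdots T_{\rho_{l-1}}I_l\rangle,
\]
where the $I_j$ are arbitrary indicators $I^r_{ef}$ and the $C_j$ are the
associated faces. Both the whole expression and its first factor have the
same values in $\cP$ and $\cQ$. The first factor is positive when all the
$\rho_j$ lie in $(0,1)$. So the second factors agree for these values. Being
polynomials, they agree everywhere.
\end{proof}

\begin{lem}\label{lem-double}
There is an absolute constant $\alpha_0>0$ such that the following holds.
Let $2\le n=|X|\le\alpha_0N$, define $s$ by $128\le n4^s/N<512$, and let
$d\ge s$. With probability $1-O(1/n+\sqrt{n/N})$, the pedigree $\cP(N,d)$
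has a set $Y$ as in Lemma~\ref{lem-move} with $|Y|=2n$.
\end{lem}

\begin{proof}
Note that $2^{-s}=O(\sqrt{n/N})$ and $n2^s/N=O(2^{-s})$. Let $r_i\le n2^i$
be the number of ancestors of the sample in $X_i$. Counting pairs of
vertices with a common parent, we find that the mean of $2r_{i-1}-r_i$ is at
most $n^24^i/N$. Hence the non-negative variable
\[
n2^{s-1}-r_{s-1}=\sum_{i=1}^{s-1}2^{s-1-i}(2r_{i-1}-r_i)
\]
has mean $O(n)$. So $r=r_{s-1}$ is at least $n2^{s-2}$ with probability
$1-O(2^{-s})$.

Call $e\in X_s$ a {\em candidate} if at least two of its children are
ancestors of the sample. Condition on the arcs leaving generations below
$s-1$, and suppose that $r\ge n2^{s-2}$. If $\alpha_0$ is small, the mean
number of candidates is at least
\[
N\binom r2\Bigl(\frac2N\Bigr)^2\Bigl(1-\frac2N\Bigr)^r\ge\frac{r^2}{N}\ge8n.
\]
The membership indicators of independent uniform subsets of fixed size are
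negatively associated, that is, increasing functions of disjoint sets of
them have non-positive covariance \cite{jp}. So the variance of the number
of candidates is at most its mean, and there are at least $4n$ candidates
with probability $1-O(1/n)$.

Let $D(e)$ be the union of the directed paths from $X$ to $e$. Discard a
candidate $e$ unless $D(e)$ is a solitary fork. For a discarded $e$, one of
the following is present:
\begin{enumerate}
\item a directed path from $X$ to some vertex, followed by two internally
disjoint directed paths from that vertex to $e$;
\item a fork with feet in $X$ and apex $e$, and a directed path of positive
length from $X$ that meets the fork only in its last vertex;
\item such a fork, and a path that shares only its two ends with the fork,
and that rises to a generation $l\le s$ and then descends (either part may
be empty).
\end{enumerate}
Indeed, two paths that reach $e$ through different children give (1) or a
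fork. An arc of $D(e)$ outside this fork gives (2) or (3). A second fork
with the same feet and with apex in $X_s$ gives (3).

By \eqref{eq-arcs}, the expected numbers of these configurations, over all
$e\in X_s$, are respectively at most
\begin{gather*}
\sum_{i<s}n2^i\,\frac{4^{s-i}}N=O(1),\qquad
\frac{n^24^s}{N}\sum_{i\le s}\frac{2n2^i}{N}=O(n2^{-s}),\\
\frac{n^24^s}{N}\sum_{i,j\le l\le s}\frac{4\cdot2^{2l-i-j}}{N}=O(1).
\end{gather*}
Here $i$ and $j$ are the generations of the points of attachment. So at most
$2n$ candidates are discarded with probability $1-O(1/n+2^{-s})$.

Suppose that two remaining forks share a vertex. There is only one directed
path from $X$ to that vertex, and it is an initial segment of a leg of each
fork. The forks cannot share both feet, because they are solitary. So any
$2n$ remaining candidates form a suitable set $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-small}]
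We take $K$ large, and may assume that $d\ge K\log^2N$. Let
$\alpha\le\min(\alpha_0,0.1)$. Apply Lemmas~\ref{lem-double}
and~\ref{lem-move} repeatedly, until the sample has size at least
$\alpha N$. Each new sample is chosen using only the arcs below it, so the
pedigree above it is again a random pedigree. The sample size doubles each
time, so the total probability of failure is $O(1/n_0+\sqrt\alpha)$. Choose
$\alpha$ and $n_0$ to make this less than $\varepsilon/2$.

There are $O(\log N)$ rounds, of $O(\log N)$ generations each. We arrive at
a set $Y\subseteq X_t$, with $t=O(\log^2N)$ and $|Y|\ge\alpha N$. For every
$\cQ$ indistinguishable from $\cP$, the pedigrees $\cP_{\ge t}$ and
$\cQ_{\ge t}$ are equivalent with sample $Y$. By Section~\ref{sub-random},
$\cP_{\ge t}$ satisfies (A) and (B) with high probability. Then, by
Theorem~\ref{thm-criterion}, the ancestors of $Y$ up to generation
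$d-\log_2\log N-K$ induce isomorphic graphs in $\cP$ and $\cQ$.

It remains to show that every vertex of $\cP^\circ$ is an ancestor of $Y$.
This is a weak form of a phenomenon found by Chang \cite{chang}, and it has
a short direct proof. Let $\Delta_i$ be the number of vertices in $X_i$ that
have a descendant in $X_t$ but none in $Y$. By Lemma~\ref{lem-density}, with
high probability $Y$ has at least $0.7N$ ancestors in every generation from
$t+O(1)$ onwards. When this holds in generation $i$, the conditional mean of
$\Delta_{i+1}$ is at most
\[
2\Delta_i(1-2/N)^{0.7N}\le2e^{-1.4}\Delta_i\le\Delta_i/2.
\]
So with high probability $\Delta_i=0$ for all $i\ge t+2\log_2N+O(1)$. Since
$N\ge n_0$, we may increase $n_0$ so that the events said to hold with high
probability fail with total probability less than $\varepsilon/2$.
\end{proof}

Our proofs use the fact that each vertex carries a single sequence. In a
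diploid pedigree, as defined in \cite{thatte-rm}, two lineages can merge in
either sequence of a common ancestor. So no fork is solitary, and
Lemma~\ref{lem-fork} does not apply. We leave this case open.

\begin{conjecture}
Theorems~\ref{thm-main} and~\ref{thm-small} remain true when every
individual carries two sequences, one from each parent, and both sequences
of each sampled individual are observed.
\end{conjecture}

\end{document}
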